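\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\dq}{/\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\id}{id}

\title[Automorphisms of transporter systems]{Automorphisms of transporter systems and the homotopy type of the nerve}
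\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henke showed that linking systems over the same saturated fusion system have isomorphic automorphism groups if their object sets are invariant. We extend this to almost developable transporter systems, with the homotopy type of the nerve in the role of the fusion system. This class contains all linking systems and all transporter systems of finite groups. Saturation is not assumed, and centric radical subgroups need not be objects. We identify the outer automorphism group with the group of self-equivalences of a fibrewise $p$-completion of the nerve. Examples show that neither almost developability nor the completion can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-local structure of a finite group $H$ with Sylow $p$-subgroup $S$ can be recorded at several levels of detail. The fusion system remembers the conjugation maps between subgroups of $S$. The centric linking system of Broto, Levi and Oliver \cite{BLO1,BLO2} is a category whose nerve has the same $p$-completion as $BH$. The transporter category $\T_\Delta(H)$ on a set $\Delta$ of subgroups of $S$ remembers the full normalizers $N_H(P)$ for $P\in\Delta$. Linking systems and transporter categories are both examples of the \emph{transporter systems} of Oliver and Ventura \cite{OV}, which are equivalent to Chermak's \emph{localities} \cite{Ch}.

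By the fusion system $\F$ of a transporter system $\T$ we mean the one generated by the morphisms of $\T$. We call the object set \emph{invariant} if it is $\Aut(\F)$-invariant. A finite group $K$ has \emph{characteristic $p$} if $C_K(O_p(K))\le O_p(K)$, and $\T$ has \emph{objective characteristic $p$} if all the groups $\Aut_\T(P)$ have characteristic $p$. If moreover $\F$ is saturated and all $\F$-centric radical subgroups are objects, then $\T$ is a \emph{linking system} in the sense of \cite{H1}.

Henke \cite[Theorems A.1, A.2 and B]{H2} proved that, for a linking system $\T$ with invariant object set, $\Aut(\T)$ depends only on $\F$ and $\Out(\T)\cong\Out(|\T|\pc)$. Here $\Out(X)$ denotes the group of homotopy classes of self-equivalences of a space $X$. This extended \cite[Theorem 8.1]{BLO2} and \cite[Lemma 1.17]{AOV}; see \cite{GL} for related results on rigid automorphisms.

For general transporter systems, $\F$ does not determine $\Aut(\T)$. For instance, $\Out(\T_\Delta(H))\cong\Out(H)$ if $1\in\Delta$. However, two linking systems have isomorphic fusion systems if and only if their nerves are homotopy equivalent (\cite[Theorem A]{H1}, \cite[\S7]{BLO2}). Henke's theorem thus says that $\Aut(\T)$ is a homotopy invariant of $|\T|$. We show that, in this form, it holds far beyond linking systems.

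\smallskip

Call $\T$ \emph{almost developable} if there is a functor from $\T$ to some group, possibly infinite, whose kernel on each $\Aut_\T(P)$ has characteristic $p$. The trivial functor shows that transporter systems of objective characteristic $p$ are almost developable. So is every $\T_\Delta(H)$, by means of the functor to $H$. For a connected space $Y$, let $C_pY$ be the fibrewise $p$-completion of $Y\to B\pi_1(Y)$. This is the partial completion of Bousfield and Kan \cite{BK}, which keeps the fundamental group and completes the universal cover.

\begin{mainthm}{A.1}\label{A1}
Let $\T$ and $\T^+$ be transporter systems with invariant object sets. Assume one of the following:
\begin{itemize}
\item[(a)] both are almost developable, and $|\T|\simeq|\T^+|$ or merely $C_p|\T|\simeq C_p|\T^+|$;
\item[(b)] both have objective characteristic $p$, and $|\T|\pc\simeq|\T^+|\pc$.
\end{itemize}
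Then $\Aut(\T)\cong\Aut(\T^+)$. If $\T$ is a full subcategory of $\T^+$ and the inclusion induces the equivalence in question, then restriction is an isomorphism $\Aut(\T^+)\to\Aut(\T)$.
\end{mainthm}

\begin{mainthm}{A.2}\label{A2}
Let $(\LL,\Delta,S)$ and $(\LL^+,\Delta^+,S^+)$ be localities whose transporter systems satisfy the hypotheses of Theorem~\ref{A1}. Then $\Aut(\LL,\Delta,S)\cong\Aut(\LL^+,\Delta^+,S^+)$. In the situation of the last sentence of Theorem~\ref{A1}, an isomorphism is given by restriction.
\end{mainthm}

Both statements follow from Theorem~\ref{T:Iso}, which describes all isomorphisms between two such transporter systems and needs no invariance. It also gives the next result.

\begin{mainthm}{B}\label{B}
Let $\T$ be almost developable with invariant object set. Then $\alpha\mapsto C_p|\alpha|$ induces an isomorphism
\[\Out(\T)\xrightarrow{\ \cong\ }\Out(C_p|\T|).\]
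In particular, $\Out(\T)$ is a retract of $\Out(|\T|)$. If $\T$ has objective characteristic $p$, then also $\Out(\T)\cong\Out(|\T|\pc)$.
\end{mainthm}

One can say exactly how much of $\T$ the nerve determines. An object $P$ is \emph{radical} if $O_p(\Aut_\T(P))$ is the image of $P$. Let $\T^{\min}$ be the full subcategory on the overgroups of radical objects. Write $\Sp(H)$ for the poset of nontrivial $p$-subgroups of $H$, and consider the rational form of Quillen's conjecture \cite{Q}:
\begin{equation}\tag{$Q_p$}
\text{if $H$ is a finite group with $O_p(H)=1$, then }\widetilde H_*(\Sp(H);\mathbb Q)\ne0 .
\end{equation}
For odd $p$ this is \cite[Theorem C]{DR}, which completes work of Aschbacher--Smith and Piterman--Smith. A proof for all primes is announced in the preprint \cite{OA}. The following theorem is the only one of our main results which uses $(Q_p)$. It has no invariance hypothesis.

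\begin{mainthm}{C}\label{C}
Assume that $p$ is odd, or more generally that $(Q_p)$ holds. If $\T$ and $\T'$ are almost developable, then
\[|\T|\simeq|\T'|\iff C_p|\T|\simeq C_p|\T'|\iff \T^{\min}\cong(\T')^{\min}.\]
Moreover, $\Out(\T^{\min})\cong\Out(C_p|\T|)$.
\end{mainthm}

One would like Theorem~\ref{A1} to hold for all transporter systems, and Theorem~\ref{B} to hold without completion. We disprove both statements.

\begin{mainthm}{D}\label{D}
Let $p=2$.
\begin{itemize}
\item[(a)] There are two transporter systems over an elementary abelian group $S$ of order $8$, each with fusion system $\F_S(S)$ and with all nontrivial subgroups as objects, whose nerves are homotopy equivalent and whose automorphism groups have orders $1728$ and $576$.
\item[(b)] There is a centric linking system $\T$ such that $\Out(\T)\to\Out(|\T|)$ is not surjective.
\end{itemize}
\end{mainthm}

The idea of recovering a category from paths in mapping spaces $\Map(BP,X)$, and maps from functors by obstruction theory, is due to Broto, Levi and Oliver \cite{BLO1,BLO2}. Their computation of mapping spaces uses a finite type hypothesis, which can fail for the universal cover of $|\T|$. We use instead a theorem of Pardon \cite{Pa} to write $|\T|$ as the Borel construction of a finite-dimensional complex, and then apply the Sullivan conjecture. Non-radical objects are handled by Henke's extension lemma \cite[\S3]{H2}.

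\smallskip

\emph{Organization of the paper.} Section~\ref{S:Trans} contains background, and Section~\ref{S:Crucial} the computation of mapping spaces. Theorems~\ref{A1}, \ref{A2} and \ref{B} are proved in Section~\ref{S:Iso}, Theorem~\ref{C} in Section~\ref{S:Rad}, and Theorem~\ref{D} in Section~\ref{S:Ex}.

\section{Transporter systems and their nerves}\label{S:Trans}

Maps are written on the left. Throughout, $(\T,\delta,\pi)$ is a transporter system over a finite $p$-group $S$, with object set $\Delta$ and fusion system $\F$. Primed symbols refer to a second transporter system $\T'$.

\subsection{Basic properties}

The category $\T$ is finite, and the morphisms $\delta_{P,R}(1)$ are called inclusions. For $\phi\in\Mor_\T(P,R)$, let $\phi_1\colon P\to P_1:=\pi(\phi)(P)$ be the isomorphism obtained by restriction, and set
\[N(\phi):=\{\gamma\in\Aut_\T(P):\phi\gamma\in\delta_R(R)\phi\}=\phi_1^{-1}\,\delta_{P_1}(N_R(P_1))\,\phi_1 .\]
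We use the following facts from \cite[Definition 3.1, Lemma 3.2, Propositions 3.4 and 3.9]{OV}.
\begin{itemize}
\item[(T1)] All morphisms are monic and epic, and restrictions of morphisms exist uniquely.
\item[(T2)] The map $\pi\colon\Mor_\T(P,R)\to\Hom_\F(P,R)$ is the orbit map for the free action of $C_\T(P):=\ker\pi_P$. Moreover, $\phi\,\delta_P(x)=\delta_R(\pi(\phi)(x))\,\phi$ for $x\in P$.
\item[(T3)] If $P\unlhd\bar P\le S$ and $\delta_P(\bar P)\le N(\phi)$, then $\phi$ extends to a morphism $\bar P\to R$.
\item[(T4)] If $P$ is fully normalized, then $\delta_P(N_S(P))$ is a Sylow $p$-subgroup of $\Aut_\T(P)$.
\item[(T5)] Every morphism is a composite of restrictions of automorphisms of fully normalized objects.
\end{itemize}

An \emph{isomorphism} $\alpha\colon\T\to\T'$ is an isotypical equivalence preserving inclusions \cite[Definition 4.1]{H2}. It is invertible, and it determines an isomorphism $\beta_\alpha\colon S\to S'$ with $\alpha(P)=\beta_\alpha(P)$ and $\alpha\delta=\delta'\beta_\alpha$. For $\gamma\in\Aut_\T(S)$, the restrictions of $\gamma$ form a natural isomorphism from $\id_\T$ to an automorphism $c_\gamma$, which is called \emph{inner}. We write $\Out(\T)$ for $\Aut(\T)$ modulo the inner automorphisms. For linking systems this is $\Out_{\mathrm{typ}}(\T)$ by \cite[Lemma 4.10]{H2}.

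\subsection{Restrictions}

A nonempty set $\Sigma\subseteq\Delta$ is \emph{closed} if it is closed under $\F$-conjugacy and overgroups. The full subcategory $\T|_\Sigma$ is then a transporter system. For a functor $U$ from a category $\mathcal C$ to sets, $\int_{\mathcal C}U$ denotes its category of elements. The next lemma and Lemma~\ref{L:Restrict}(a) are essentially known (cf.\ \cite[\S4]{OV}).

\begin{lemma}\label{L:Link}
Let $\Sigma$ be closed and $P\in\Delta\setminus\Sigma$. Suppose that all proper overgroups of $\F$-conjugates of $P$ lie in $\Sigma$. Then $\phi\mapsto N(\phi)/\delta_P(P)$ is an $\Aut_\T(P)$-equivariant functor
\[P\downarrow\T|_\Sigma\longrightarrow\Sp(\Aut_\T(P)/\delta_P(P))\]
which induces a homotopy equivalence of nerves.
\end{lemma}

\begin{proof}
We may assume that $P$ is fully normalized. Equivariance is clear, and functoriality follows from (T2). Replacing the target $R$ of $\phi$ by $N_R(P_1)$ deforms $P\downarrow\T|_\Sigma$ onto the full subcategory of those $\phi$ with $P_1\unlhd R$. On this subcategory the functor is faithful by (T1), full by (T3), and surjective on objects by (T4) and Sylow's theorem.
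\end{proof}

\begin{lemma}\label{L:Restrict}
Let $\Sigma\subseteq\Delta$ and $\Sigma'\subseteq\Delta'$ be closed sets containing all radical objects of $\T$ and $\T'$ respectively.
\begin{itemize}
\item[(a)] For every functor $U$ from $\T$ to sets, the inclusion $\int_{\T|_\Sigma}U\to\int_\T U$ is a homotopy equivalence. In particular, so is $\T|_\Sigma\to\T$.
\item[(b)] Every isomorphism $\alpha\colon\T|_\Sigma\to\T'|_{\Sigma'}$ with $\beta_\alpha(\Delta)=\Delta'$ extends uniquely to an isomorphism $\T\to\T'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Adding conjugacy classes in order of decreasing subgroup size, we may assume that $\Delta\setminus\Sigma$ is a single class. For a new object $(P,u)$, the category $(P,u)\downarrow\int_{\T|_\Sigma}U$ is isomorphic to $P\downarrow\T|_\Sigma$. It is contractible by Lemma~\ref{L:Link}, since $\Sp(H)$ is contractible when $O_p(H)\ne1$ \cite[Proposition 2.4]{Q}. Now apply Quillen's Theorem~A.

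(b) We follow the proof of \cite[Theorem 5.1]{H2}. By \cite[Lemmas 4.5 and 4.6]{H2} we may work with the corresponding localities $\LL$ and $\LL'$. We claim that every homomorphism of partial groups $\theta\colon\LL|_\Sigma\to\LL'$ with $\theta(\Delta)\subseteq\Delta'$ extends uniquely to $\LL$. Applying the claim to $\alpha$, to $\alpha^{-1}$ and to the two identity maps then proves (b).

To prove the claim, we may again assume that $\Delta\setminus\Sigma$ is the class of one fully normalized subgroup $P$. In this case \cite[Corollary 3.2]{H2} says that extensions of $\theta$ correspond bijectively to homomorphisms $N_\LL(P)\to N_{\LL'}(\theta(P))$ which agree with $\theta$ where both are defined. Since $P$ is not radical, $P<O_p(N_\LL(P))\le S$. Hence $O_p(N_\LL(P))\in\Sigma$, and $N_\LL(P)$ is a subgroup of $\LL|_\Sigma$. So there is exactly one such homomorphism.
\end{proof}

\subsection{Completions}

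Until the end of Section~\ref{S:Rad} we treat two cases at once, and we assume that $\T$ and $\T'$ are in the same case.
\begin{itemize}
\item[(I)] $\T$ is almost developable, and $G:=\pi_1(|\T|,S)$.
\item[(II)] $\T$ has objective characteristic $p$, and $G:=1$.
\end{itemize}
Let $\rho\colon\T\to G$ be the canonical functor sending inclusions to $1$, and let $K_P$ be its kernel on $\Aut_\T(P)$. In case (I), every functor from $\T$ to a group factors through $\rho$ up to natural isomorphism. Normal subgroups inherit characteristic $p$, so $K_P$ has characteristic $p$ in both cases.

Let $\tT$ be the covering of $\T$ with deck group $G$, and put
\[X=X(\T):=(|\tT|\pc)_{hG}.\]
Thus $X=C_p|\T|$ in case (I) and $X=|\T|\pc$ in case (II). There is a canonical map $\iota\colon|\T|\to X$ over $BG$. An isomorphism $\alpha\colon\T\to\T'$ induces $X(\alpha)\colon X\to X'$ with $X(\alpha)\iota=\iota'|\alpha|$.

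\begin{lemma}\label{L:Local}
The map $\iota^*\colon\Map(X,X')\to\Map(|\T|,X')$ is a weak equivalence.
\end{lemma}

\begin{proof}
The space $|\tT|$ is $p$-good. In case (I) this holds because it is simply connected. In case (II), (T4) and (T5) show that $\pi_1|\T|$ is generated by the image of $S$ together with the elements of finite order prime to $p$. The latter generate a $p$-perfect normal subgroup of $p$-power index, and goodness follows as in \cite[Proposition 1.12]{BLO2}.

Since $p$-completions are local with respect to mod $p$ homology, the map
\[\Map(|\tT|\pc,|\tT'|\pc)\longrightarrow\Map(|\tT|,|\tT'|\pc)\]
is a weak equivalence. Both spaces in the lemma fibre over $\Map(X,BG')\simeq\Map(|\T|,BG')$. On each fibre, $\iota^*$ is obtained from the displayed map by taking homotopy fixed points of $G$.
\end{proof}

Set $S_0:=\ker(\rho\,\delta_S)$. Let $\Delta_0$ be the set of all $P\in\Delta$ such that $C_{S_0}(P^*)\le P^*$ for every $\F$-conjugate $P^*$ of $P$. This set is closed.

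\begin{lemma}\label{L:Delta0}
Every radical object lies in $\Delta_0$. For $P\in\Delta_0$, the group $D_P:=C_\T(P)\cap K_P$ is contained in $\delta_P(Z(P))$.
\end{lemma}

\begin{proof}
If $P$ is radical, then $O_p(K_P)\le\delta_P(P)$. Hence
\[\delta_P(C_{S_0}(P))\le C_{K_P}(O_p(K_P))\le\delta_P(P).\]
Conjugates of $P$ are also radical, so $P\in\Delta_0$.

For the second statement we may assume that $P$ is fully normalized. By (T4), $\delta_P(C_{S_0}(P))$ is a Sylow $p$-subgroup of $D_P$. It lies in $\delta_P(Z(P))$, so it is central in $D_P$. By Burnside's theorem, $D_P$ has a normal $p$-complement. This complement lies in $O_{p'}(K_P)=1$.
\end{proof}

\section{A crucial lemma}\label{S:Crucial}

Let $Q$ be a finite $p$-group. We need three theorems.
\begin{itemize}
\item \emph{Pardon} \cite[Theorem 1.1]{Pa}. The orbispace of a finite simplicial complex of finite groups carries a complex vector bundle of positive rank whose fibres are multiples of the regular representations of the isotropy groups.
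\item \emph{The Sullivan conjecture} (\cite[Theorem VI.1]{Ca}; see also \cite{DMN}). If $Y$ is a finite-dimensional $Q$-CW complex, then $(Y^Q)\pc\to(Y\pc)^{hQ}$ is a weak equivalence.
\item \emph{Dwyer--Zabrodsky} (\cite{DZ}; cf.\ \cite[\S3]{JMO}). The natural map
\[\coprod_{[f]}BC_{U(n)}(f)\pc\longrightarrow\Map(BQ,BU(n)\pc)\]
is a weak equivalence, where $[f]$ runs over the conjugacy classes of homomorphisms $Q\to U(n)$.
\end{itemize}
We also use the \emph{fibre lemma} \cite[II.5.1]{BK}, in the form that $p$-completion preserves fibrations over simply connected bases.

Let $\T^Q$ be the category of functors from $Q$ to $\T$. Evaluation followed by $\iota$ gives a map $e\colon|\T^Q|\to\Map(BQ,X)$.

\begin{lemma}\label{L:Main}
On the homotopy fibres over any point of $\Map(BQ,BG)$, the map $e$ is equivalent to a $p$-completion map $Z\to Z\pc$. In particular, $e$ is bijective on components.
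\end{lemma}

\begin{proof}
\emph{Step 1: We present $|\T|$ by a complex of groups.} Let $\T_k$ be the groupoid of chains of $k$ composable non-isomorphisms in $\T$. Then $|\T|$ is equivalent to the realization of the semi-simplicial space $k\mapsto|\T_k|$. Indeed, freely adjoining degeneracies gives, up to levelwise equivalence, the simplicial space formed by the groupoids of all chains. The realization of the latter is $|\T|$, because for each $m$ the category of chains of $m$ isomorphisms in $\T$ is equivalent to $\T$. The same applies to $\T^Q$, compatibly with evaluation, and $(\T^Q)_k=(\T_k)^Q$.

The groupoid $\T_k$ is empty for large $k$, and the face functors are faithful by (T1). Let $\mathbf\Delta^k$ be the standard simplex. The topological groupoids $\mathbf\Delta^k\times\T_k$ glue to an orbispace which, after barycentric subdivision, is that of a finite simplicial complex of finite groups. Pardon's theorem therefore gives Hermitian vector bundles $E_\sigma\to\mathbf\Delta^k$ of some rank $n>0$, for $\sigma\in\T_k$. They are functorial in $\sigma$ and compatible with faces, and $\Aut(\sigma)$ acts faithfully on every fibre of $E_\sigma$.

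\emph{Step 2: We write $|\T^Q|$ as a Borel construction.} Put $\Gamma:=U(n)\times G$. Let $\Phi_\sigma$ be the product of the unitary frame bundle of $E_\sigma$ with the set of lifts of $\sigma$ to $\tT$. This is a principal $\Gamma$-bundle over $\mathbf\Delta^k$. The groupoid $\T_k$ acts freely on $\Phi_k:=\coprod_\sigma\Phi_\sigma$, and the orbit space $Y_k$ is a finite disjoint union of cells $\mathbf\Delta^k\times\Gamma/\Aut(\sigma)$. The $Y_k$ glue to a $\Gamma$-CW complex $Y$ with finitely many orbits of cells.

Consider the functors of action groupoids
\[\mathbf\Delta^k\times\T_k\longleftarrow\Phi_k\dq(\T_k\times\Gamma)\longrightarrow Y_k\dq\Gamma .\]
Each divides out a principal action, so each is an equivalence on classifying spaces. This remains true for the groupoids of functors from $Q$. Indeed, the middle one then has object space $\coprod_{(\sigma,u)}\Phi_\sigma$, where $u\in\Hom(Q,\Aut(\sigma))$, and the two outer object spaces are its quotients by $\Gamma$ and by $\T_k$. Gluing over $k$, we obtain $|\T|\simeq Y_{h\Gamma}$ and, compatibly with evaluation,
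\begin{equation}\label{E:Borel}
|\T^Q|\simeq\coprod_{[f]\in\Hom(Q,\Gamma)/\Gamma}(Y^{f(Q)})_{hC_\Gamma(f)} .
\end{equation}

\emph{Step 3: We compare fibres.} We have $|\tT|\simeq Y_{hU(n)}$. By the fibre lemma, there is a fibration $X\to BU(n)\pc\times BG$ with fibre $Y\pc$, whose pullback to $B\Gamma$ is the fibrewise completion of $Y_{h\Gamma}\to B\Gamma$.

Fix $f_2\colon Q\to G$. Let $Z$ and $Z'$ be the homotopy fibres of $|\T^Q|$ and $\Map(BQ,X)$ over $Bf_2$, so that $Z'=(|\tT|\pc)^{hQ}$. The map $Z\to Z'$ comes from an equivariant map $Z\times EQ\to|\tT|$, and hence extends naturally to $Z\pc\to Z'$.

Centralizers of finite subgroups of $U(n)$ are connected. So by \eqref{E:Borel} and the fibre lemma, $Z\pc$ fibres over $\coprod_{[f_1]}BC_{U(n)}(f_1)\pc$ with fibres $(Y^{f(Q)})\pc$, where $f=(f_1,f_2)$. On the other hand, $Z'$ fibres over $\Map(BQ,BU(n)\pc)$, and its fibre over $Bf_1$ is $(Y\pc)^{hQ}$ with $Q$ acting via $f$. The map $Z\pc\to Z'$ is a map of these fibrations, and it is an equivalence on bases by Dwyer--Zabrodsky.

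Each orbit $\Gamma/\Aut(\sigma)$ is a smooth $Q$-manifold of dimension $n^2$. Hence $Y$ has the $Q$-homotopy type of a finite-dimensional $Q$-CW complex. The Sullivan conjecture now shows that $Z\pc\to Z'$ is an equivalence on fibres as well.
\end{proof}

Given a map $u$ defined on $|\T|$, write $u_P:=u\circ|\delta_P|$ for its restriction to $BP$. By (T2), a morphism $\phi\colon P\to R$ is a natural transformation from $\delta_P$ to $\delta_R\pi(\phi)$. It thus defines a path $u_\phi$ from $u_P$ to $u_R\circ B\pi(\phi)$.

\begin{cor}\label{C:Maps}
\leavevmode
\begin{itemize}
\item[(a)] Every map $BQ\to X$ is homotopic to $\iota_SBf$ for some $f\in\Hom(Q,S)$. Moreover, $\iota_SBf\simeq\iota_SBf'$ if and only if $f'=\chi f$ for some $\chi\in\Hom_\F(f(Q),S)$.
\item[(b)] For $P\le S$, the component of $\T^P$ containing $\delta_S|_P$ deforms onto the subcategory $\int_\T\Hom_\F(P,-)$.
\item[(c)] Let $P\in\Delta_0$. Then $e$ maps this component by an equivalence to the component of $\iota_P$ in $\Map(BP,X)$, and both are equivalent to $BC_\T(P)$. For $R\in\Delta$ and $f\in\Hom(P,R)$, the rule $\phi\mapsto\iota_\phi$ is a bijection from $\{\phi\in\Mor_\T(P,R):\pi(\phi)=f\}$ to the set of homotopy classes of paths from $\iota_P$ to $\iota_RBf$.
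\end{itemize}
\end{cor}

\begin{proof}
The objects of $\T^Q$ are the pairs $(R,u)$ with $u\colon Q\to\Aut_\T(R)$. Let $\mathcal C$ be the full subcategory of those with $u=\delta_Rf$ for some $f\colon Q\to R$, and write $(R,f)$ for such an object. By (T1) and (T2), the morphisms $(R,f)\to(R',f')$ are the $\phi\colon R\to R'$ with $\pi(\phi)f=f'$.

By (T4), any object of $\T^Q$ is isomorphic to one of the form $(R,\delta_Rf)$ with $f\colon Q\to N_S(R)$. If $\phi$ is a morphism from this object to an object of $\mathcal C$, then $\delta_R(Rf(Q))\le N(\phi)$. By (T3) and (T1), $\phi$ factors uniquely through the inclusion into $(Rf(Q),f)\in\mathcal C$. So $\mathcal C$ is a reflective subcategory, and hence a deformation retract. Two objects $(R,f)$ and $(R',f')$ lie in the same component of $\mathcal C$ exactly when $f'=\chi f$ with $\chi$ in $\F$. This gives (b) and, with Lemma~\ref{L:Main}, also (a).

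For $P\in\Delta_0$, replacing $R$ by $f(P)$ deforms $\int_\T\Hom_\F(P,-)$ onto a connected groupoid with vertex group $C_\T(P)$. The nonempty homotopy fibres of $BC_\T(P)\to\Map(BP,BG)$ are disjoint unions of copies of $BD_P$. These are $p$-complete by Lemma~\ref{L:Delta0}, so Lemma~\ref{L:Main} gives the first assertion of (c). The two sets in the last assertion are empty if $f\notin\Hom_\F(P,R)$. Otherwise they are torsors under $C_\T(P)$, and the map is equivariant.
\end{proof}

\section{Isomorphisms between transporter systems}\label{S:Iso}

We write $*$ for concatenation of paths, from left to right.

\begin{definition}
A \emph{marked equivalence} is a triple $(h,\beta,\eta)$, where $h\colon X\to X'$ is a homotopy equivalence, $\beta\colon S\to S'$ is an isomorphism, and $\eta$ is a path in $\Map(BS,X')$ from $h\iota_S$ to $\iota'_{S'}B\beta$. We identify $(h,\beta,\eta)$ with $(h_1,\beta,\eta_1)$ if there is a homotopy $H$ from $h$ to $h_1$ with $\eta\simeq(H\iota_S)*\eta_1$. Let $\Eq(\T,\T')$ be the set of classes.
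\end{definition}

These classes form a groupoid under composition. An isomorphism $\alpha\colon\T\to\T'$ gives the marked equivalence $(X(\alpha),\beta_\alpha,\mathrm{const})$, and this assignment respects composition.

\begin{lemma}\label{L:Mark}
Every homotopy equivalence $h\colon X\to X'$ is part of a marked equivalence. For every marked equivalence $(h,\beta,\eta)$, the map $\beta$ induces an isomorphism $\F\to\F'$, and $\beta(S_0)=S_0'$.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:Maps}(a), there are homomorphisms $\beta$ and $\beta'$ with $h\iota_S\simeq\iota'_{S'}B\beta$ and $h^{-1}\iota'_{S'}\simeq\iota_SB\beta'$. The same result gives $\beta'\beta\in\Aut_\F(S)$ and $\beta\beta'\in\Aut_{\F'}(S')$, so $\beta$ is an isomorphism. It also shows that $\F$ is determined by the homotopy class of $\iota_S$, whence $\beta$ carries $\F$ to $\F'$. Finally, $S_0=\ker\pi_1(\iota_S)$ in case (I), and $S_0=S$ in case (II).
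\end{proof}

\begin{lemma}\label{L:Realize}
Let $(h,\beta,\eta)$ be a marked equivalence, and let $\Sigma\subseteq\Delta_0$ be closed with $\beta(\Sigma)\subseteq\Delta_0'$. Then the class of $(h,\beta,\eta)$ determines an isomorphism $\alpha\colon\T|_\Sigma\to\T'|_{\beta(\Sigma)}$ such that
\begin{itemize}
\item[(a)] $\beta_\alpha=\beta$, and $\pi'(\alpha(\phi))=\beta\pi(\phi)\beta^{-1}$ for all $\phi$;
\item[(b)] $h\iota\simeq\iota'|\alpha|$ on the nerve of $\T|_\Sigma$.
\end{itemize}
If the class comes from an isomorphism $\T\to\T'$, then $\alpha$ is its restriction.
\end{lemma}

\begin{proof}
Put $u:=h\iota$ and $v_P:=\iota'_{\beta(P)}\circ B(\beta|_P)$ for $P\in\Sigma$. Let $i\colon P\to S$ and $i'\colon\beta(P)\to S'$ be the inclusions in $\T$ and $\T'$. Define a path from $u_P$ to $v_P$ by
\[\eta_P:=u_i*\eta|_{BP}*(\iota'_{i'}B\beta)^{-1}.\]
Given $\phi\colon P\to R$, Corollary~\ref{C:Maps}(c) for $\T'$ provides a unique morphism $\alpha(\phi)\colon\beta(P)\to\beta(R)$ over $\beta\pi(\phi)\beta^{-1}$ such that
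\begin{equation}\label{E:Square}
u_\phi*(\eta_R\,B\pi(\phi))\simeq\eta_P*(\iota'_{\alpha(\phi)}B\beta).
\end{equation}
Uniqueness makes $\alpha$ a functor. It is bijective on morphism sets by Corollary~\ref{C:Maps}(c) for $\T$, since $h$ is an equivalence.

We have $\alpha(i)=i'$ by construction, so $\alpha$ preserves all inclusions by (T1). For $x\in P$, let $\kappa_x$ be the canonical path from $\id_{BP}$ to $Bc_x$. Then $u_{\delta_P(x)}=u_P\kappa_x$, and the square $(s,t)\mapsto\eta_P(s)\circ\kappa_x(t)$ shows that $\alpha(\delta_P(x))=\delta'_{\beta(P)}(\beta(x))$. Thus $\alpha$ is an isomorphism satisfying (a). Condition \eqref{E:Square} is unaffected by deforming $(h,\eta)$, and it also gives the last assertion of the lemma.

To prove (b), put $v:=\iota'|\alpha|$; this agrees with the notation $v_P$. By (T2), a chain $\sigma=(P_0\xrightarrow{\phi}P_1\to\dots\to P_k)$ in $\T|_\Sigma$ defines a functor $P_0\times[k]\to\T|_\Sigma$. Let $\epsilon_\sigma$ be the induced map on $BP_0\times\mathbf\Delta^k$. Its $j$th face is $\epsilon_{d_j\sigma}$ for $j>0$, and its zeroth face is $\epsilon_{d_0\sigma}\circ(B\pi(\phi)\times\id)$.

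We construct homotopies from $u\epsilon_\sigma$ to $v\epsilon_\sigma$ satisfying the same face relations, by induction on $k$. For $k=0$ take $\eta_{P_0}$. For $k\ge1$, we must extend a given map from $\partial(\mathbf\Delta^k\times[0,1])\cong S^k$ into the component of $v_{P_0}$ in $\Map(BP_0,X')$. This is possible for $k=1$ by \eqref{E:Square}, and for $k\ge2$ because that component is aspherical. Restricting to the base points of the spaces $BP_0$ gives a homotopy $u\simeq v$ on the realization of the nerve formed without degeneracies, which is equivalent to the usual one.
\end{proof}

\begin{theorem}\label{T:Iso}
The map $\Iso(\T,\T')\to\Eq(\T,\T')$ is injective. Its image consists of the classes of those $(h,\beta,\eta)$ with $\beta(\Delta)=\Delta'$. If $\T=\T'$, then the inner automorphisms correspond to the classes with $h\simeq\id_X$.
\end{theorem}

\begin{proof}
Let $\gamma\in\Aut_\T(S)$. The natural isomorphism from $\id_\T$ to $c_\gamma$ gives a homotopy from $\iota$ to $X(c_\gamma)\iota$ which restricts to $\iota_\gamma$ on $BS$. By Lemma~\ref{L:Local}, it is induced by a homotopy from $\id_X$ to $X(c_\gamma)$. So $c_\gamma$ maps to the class of $(\id_X,\pi(\gamma),\iota_\gamma)$. By Corollary~\ref{C:Maps}(c), every class with $h\simeq\id_X$ has this form.

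By Lemma~\ref{L:Realize}, the class of an isomorphism determines its restriction to $\T|_{\Delta_0}$. Injectivity therefore follows from Lemmas~\ref{L:Delta0} and \ref{L:Restrict}(b).

Now let $(h,\beta,\eta)$ satisfy $\beta(\Delta)=\Delta'$. Then $\beta(\Delta_0)=\Delta_0'$ by Lemma~\ref{L:Mark}. Apply Lemma~\ref{L:Realize} with $\Sigma=\Delta_0$, and use Lemma~\ref{L:Restrict}(b) to extend the result to an isomorphism $\alpha\colon\T\to\T'$. By Lemma~\ref{L:Restrict}(a) we have $h\iota\simeq X(\alpha)\iota$ on all of $|\T|$. Hence $h\simeq X(\alpha)$ by Lemma~\ref{L:Local}. By the first paragraph, $(h,\beta,\eta)$ is the class of $\alpha c_\gamma$ for some $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A1}, \ref{A2} and \ref{B}]
If $\Delta$ is invariant, then Lemma~\ref{L:Mark} and Theorem~\ref{T:Iso} give $\Aut(\T)\cong\Eq(\T,\T)$. The forgetful homomorphism $\Eq(\T,\T)\to\Out(X)$ is onto by Lemma~\ref{L:Mark}, and its kernel corresponds to the inner automorphisms. So $\Out(\T)\cong\Out(X)$. This isomorphism factors through $\Out(|\T|)$, and Theorem~\ref{B} follows.

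Under the hypotheses of Theorem~\ref{A1}, the set $\Eq(\T,\T^+)$ is nonempty by Lemma~\ref{L:Mark}. Conjugation by one of its elements gives
\[\Aut(\T^+)\cong\Eq(\T^+,\T^+)\cong\Eq(\T,\T)\cong\Aut(\T).\]
If the inclusion induces an equivalence $j$, use $(j,\id_S,\mathrm{const})$. The two fusion systems then agree by Lemma~\ref{L:Mark}. So every $\alpha\in\Aut(\T^+)$ preserves $\T$, and $X(\alpha)j=jX(\alpha|_\T)$. Hence the displayed isomorphism is restriction.

Theorem~\ref{A2} follows because the correspondence between localities and transporter systems preserves automorphism groups and restrictions \cite[Lemmas 4.5 and 4.6]{H2}.
\end{proof}

\begin{cor}
Let $H_1$ and $H_2$ be finite groups of order divisible by $p$. The Borel constructions $|\Sp(H_i)|_{hH_i}$ are homotopy equivalent if and only if the transporter systems of the $H_i$ on all nontrivial subgroups of a Sylow $p$-subgroup are isomorphic.
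\end{cor}

\begin{proof}
The Borel constructions are equivalent to the nerves of these transporter systems, and the condition $\beta(\Delta)=\Delta'$ in Theorem~\ref{T:Iso} is automatic.
\end{proof}

\section{Radical objects}\label{S:Rad}

\begin{lemma}\label{L:Rad}
Assume $(Q_p)$. If $(h,\beta,\eta)$ is a marked equivalence, then $\beta$ maps the set of radical objects of $\T$ onto that of $\T'$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:Restrict}(a) and \ref{L:Delta0}, we may assume $\Delta=\Delta_0$ and $\Delta'=\Delta_0'$. Identify $S$ with $S'$ via $\beta$, so that $\F=\F'$. Let $\alpha$ be the isomorphism given by Lemma~\ref{L:Realize} for the set $\Delta\cap\Delta'$. It shows that a member of $\Delta\cap\Delta'$ is radical in $\T$ if and only if it is radical in $\T'$.

Suppose that some radical object $P$ of $\T$ or $\T'$ lies outside $\Delta\cap\Delta'$, and choose $|P|$ maximal. By symmetry we may assume $P\in\Delta'\setminus\Delta$. Let $\Sigma$ and $\Sigma'$ consist of the members of $\Delta$ and $\Delta'$ of order greater than $|P|$. Then $\Omega:=\Sigma\cap\Sigma'$ contains all radical objects of $\T|_\Sigma$ and of $\T'|_{\Sigma'}$. With $U:=\Hom_\F(P,-)$, Lemma~\ref{L:Restrict}(a) and $\alpha$ give homotopy equivalences
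\[\textstyle\int_\T U=\int_{\T|_\Sigma}U\longleftarrow\int_{\T|_\Omega}U\cong\int_{\T'|_\Omega}U\longrightarrow\int_{\T'|_{\Sigma'}}U .\]
By Lemma~\ref{L:Realize}(b), they commute up to homotopy with the maps to $\Map(BP,X)\simeq\Map(BP,X')$. Apply Lemma~\ref{L:Main} and Corollary~\ref{C:Maps}(b) to $\T$, and Corollary~\ref{C:Maps}(c) to $\T'$. It follows that the inclusion
\begin{equation}\label{E:Incl}
\textstyle\int_{\T'|_{\Sigma'}}U\longrightarrow\int_{\T'}U
\end{equation}
is a $p$-completion on homotopy fibres over $\Map(BP,BG')$.

By (T2), the two categories in \eqref{E:Incl} are the quotients of $P\downarrow\T'|_{\Sigma'}$ and of the contractible category $P\downarrow\T'$ by the free action of $C:=C_{\T'}(P)$. Put $H:=\Aut_{\T'}(P)/\delta'_P(P)$ and $\Lambda:=|\Sp(H)|$. Lemma~\ref{L:Link} identifies \eqref{E:Incl} with the projection $\Lambda_{hC}\to BC$.

The kernel $D$ of $C\to G'$ lies in $\delta'_P(Z(P))$ by Lemma~\ref{L:Delta0}, so it acts trivially on $\Lambda$. Passing to fibres, we get $\Lambda\pc\times BD\simeq BD$. As $D$ is finite, $\Lambda\pc$ is contractible. By \cite[I.5.5]{BK}, the finite complex $\Lambda$ is $\mathbb F_p$-acyclic, and hence rationally acyclic. But $O_p(H)=1$ because $P$ is radical. This contradicts $(Q_p)$.
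\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{L:Restrict}(a), we may assume $\T=\T^{\min}$ and $\T'=(\T')^{\min}$. Then every marked equivalence satisfies $\beta(\Delta)=\Delta'$ by Lemma~\ref{L:Rad}. So $X\simeq X'$ implies $\T\cong\T'$ by Lemma~\ref{L:Mark} and Theorem~\ref{T:Iso}. The other implications are clear. Likewise $\Aut(\T)\cong\Eq(\T,\T)$, and $\Out(\T)\cong\Out(X)$ follows as in the proof of Theorem~\ref{B}.
\end{proof}

\section{Two counterexamples}\label{S:Ex}

\subsection{Transporter systems which are not almost developable}

Let $S$ be elementary abelian of order $8$, and let $a,b,c$ be a basis of $S^*:=\Hom(S,\{\pm1\})$. We call the nontrivial elements of $S^*$ \emph{points} and its subgroups of order $4$ \emph{lines}. We use the following groups:
\begin{itemize}
\item $E=\langle x,y\rangle$, extraspecial of order $27$ and exponent $3$, with $z:=[x,y]$;
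\item $W:=\mathbb Z/9\times\mathbb Z/3$ and $\overline W:=W/3W$;
\item $V:=\mathbb F_{25}=V^+\oplus V^-$, decomposed into the eigenspaces of the Frobenius map.
\end{itemize}
Fix a nontrivial homomorphism $\chi\colon\overline W\to\mathbb F_{25}^\times$. To each point $\psi$ attach an abelian group $A_\psi$, on which $s\in S$ acts by the power $\psi(s)$:
\begin{gather*}
A_a=\langle x\rangle\times V^+,\qquad A_b=\langle y\rangle,\qquad A_{ab}=\langle z\rangle,\\
A_c=W,\qquad A_{abc}=\overline W,\qquad A_{bc}=V^-,\qquad A_{ac}=1 .
\end{gather*}
To three of the lines attach the groups
\begin{gather*}
A_{\langle a,b\rangle}=E\times V^+,\qquad A_{\langle ab,c\rangle}=(W\times\overline W)\rtimes\langle z\rangle,\\
A_{\langle a,bc\rangle}=\langle x\rangle\times(V\rtimes_\chi\overline W),
\end{gather*}
where $z$ acts by $(w,t)\mapsto(w,t+\bar w)$. For every other line $\lambda$, let $A_\lambda$ be the direct product of its three point groups. Set $A_{\langle\psi\rangle}:=A_\psi$ and $A_1:=1$.

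The action of $S$ extends to each $A_\lambda$. For the first two lines this follows from bilinearity of commutators. For the third, $s$ acts on $V$ as the scalar $a(s)$, composed with the Frobenius map if $(abc)(s)=-1$, and the Frobenius map inverts the cube roots of unity.

We thus have a diagram $N(\chi)$ of groups $N_\lambda:=A_\lambda\rtimes S$ and inclusions, indexed by the proper subgroups $\lambda$ of $S^*$. For $1\ne P\le R\le S$, coprime action shows that $N_{R^\perp}$ is the centralizer of $R$ in $N_{P^\perp}$.

Let $\T_\chi$ have the nontrivial subgroups of $S$ as objects. Put $\Mor(P,R):=N_{P^\perp}$ if $P\le R$, and $\Mor(P,R):=\emptyset$ otherwise. Composition is multiplication, $\delta$ is given by the inclusions $S\le N_{P^\perp}$, and $\pi$ sends every morphism to an inclusion map. An element of $N_{P^\perp}$ which conjugates $\bar P\ge P$ into $S$ centralizes $\bar P$, and so lies in $N_{\bar P^\perp}$. This gives the extension axiom, and the other axioms of \cite[Definition 3.1]{OV} are immediate. So $\T_\chi$ is a transporter system with fusion system $\F_S(S)$. Theorem~\ref{D}(a) follows from the next two lemmas.

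\begin{lemma}
The order of $\Aut(\T_\chi)$ is $1728$ if $\ker\chi$ is the image of $\Omega_1(W)$ in $\overline W$, and $576$ otherwise.
\end{lemma}

\begin{proof}
An automorphism consists of some $\beta\in\Aut(S)$ together with compatible isomorphisms $N_{P^\perp}\to N_{\beta(P)^\perp}$ extending $\beta$. The points $a,c,bc$ generate $S^*$, and each is determined by the order of its group. So $\beta=\id$. An automorphism is therefore a family of automorphisms of the point groups which extends to each line group.

Let it send $x\mapsto x^i$ and $y\mapsto y^j$, act on $W$ by $g$, and act on $V^\pm$ by scalars $r^\pm$. The first two lines impose exactly the conditions that $z\mapsto z^{ij}$ and that the map on $\overline W$ is $ij\bar g$. The third line requires that $\chi\circ(ij\bar g)=\chi^{\varepsilon}$ and $r^-=\varepsilon r^+$ for some sign $\varepsilon$. The other lines impose nothing. Hence $i$, $j$ and $r^+$ are arbitrary, and $g$ must stabilize $\ker\chi$. The order is thus $2\cdot2\cdot4$ times the order of this stabilizer.

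The group $\Aut(W)$ has order $108$. It fixes the image of $\Omega_1(W)$ and is transitive on the other three subgroups of order $3$ of $\overline W$. This gives $16\cdot108$ and $16\cdot36$.
\end{proof}

\begin{lemma}
The homotopy type of $|\T_\chi|$ does not depend on $\chi$.
\end{lemma}

\begin{proof}
For a diagram $N$ of groups, write $|N|:=\operatorname{hocolim}_\lambda BN_\lambda$. Thomason's theorem gives $|\T_\chi|\simeq|N(\chi)|$, and the fundamental group is the colimit of $N(\chi)$. In this colimit, $W$ commutes with $x$ and $y$, and hence with $z$. So $\overline W=[W,z]$ becomes trivial, and then so does $V=[V,\overline W]$. The colimit is therefore $H:=(E\times W)\rtimes S$.

We use three further diagrams of groups over $H$:
\begin{itemize}
\item $N^0$, the retract of $N(\chi)$ obtained by replacing $V$ by $0$; its colimit is also $H$;
\item $\overline N$, the diagram of images in $H$;
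\item $N'(\chi)\subseteq N(\chi)$, obtained by replacing the group $\overline W\rtimes S$ at $\langle abc\rangle$ by $S$ and leaving all other groups unchanged.
\end{itemize}
The first two do not depend on $\chi$. The third is independent of $\chi$ up to isomorphism over $\overline N$. Indeed, any two choices of $\chi$ differ by an automorphism of $\overline W$, and we may apply this automorphism at the line $\langle a,bc\rangle$ alone.

Write $|N|^\wedge$ for the fibrewise $5$-completion of $|N|\to BH$. Consider the maps $N'(\chi)\to N(\chi)$ and $N^0\to\overline N$. At each $\lambda$, source and target have the same image in $H$, and the kernels of their maps to $H$ are either equal or both $3$-groups. So these maps are mod $5$ homology equivalences on $H$-covers. Hence
\[|N'(\chi)|^\wedge\simeq|N(\chi)|^\wedge\qquad\text{and}\qquad|N^0|^\wedge\simeq|\overline N|^\wedge .\]

The retraction $N(\chi)\to N^0$ has $5$-groups as kernels. It therefore induces a $\mathbb Z[1/5]$-homology equivalence between the universal covers, which have finite type. This map has a section, so its homotopy fibre is simply connected. The homotopy groups of the fibre are thus finite $5$-groups, and the fibre is $5$-complete. By the fibre lemma, $|N(\chi)|$ is the homotopy pullback of $|N^0|\to|N^0|^\wedge\leftarrow|N(\chi)|^\wedge$. It is therefore also the homotopy pullback of
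\[|N^0|\longrightarrow|\overline N|^\wedge\longleftarrow|N'(\chi)|^\wedge ,\]
and this does not depend on $\chi$.
\end{proof}

\subsection{The uncompleted nerve}

\begin{proof}[Proof of Theorem~\ref{D}(b)]
Let $\T_1$ be the centric linking system of a Benson--Solomon fusion system $\F_1$ over $S_1$. Its nerve $Z$ is simply connected by \cite{COS}. The suspension spectrum of $Z^\wedge_2$ is a retract of that of $BS_1$ \cite{Ra}, so the reduced homology groups of $Z$ are finite. Hence $Z\simeq Z^\wedge_2\times Z'$, where the homotopy groups of $Z'$ are finite of odd order.

Since $\F_1\ne\F_{S_1}(S_1)$, some $\Aut_{\T_1}(P)$ has a subgroup $C$ of odd prime order $\ell$. The vector bundle from Step~1 of Lemma~\ref{L:Main} restricts on $BC$ to a positive multiple of the regular representation. Its total Chern class there is a positive power of $1-t^{\ell-1}$, where $t$ generates $H^2(BC;\mathbb F_\ell)$. This power is not $1$, so $\widetilde H^*(Z';\mathbb F_\ell)\ne0$.

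Let $\T$ be the centric linking system of $\F_1\times\F_1$. It contains $\T_1\times\T_1$ as a full subcategory, and deforms onto it by sending a subgroup to the product of its two projections (cf.\ \cite[\S2]{CL}). So
\[|\T|\simeq(Z^\wedge_2)^2\times Z'\times Z'.\]
Let $g$ be the self-equivalence interchanging the last two factors. It acts nontrivially on mod $\ell$ cohomology, while $g^\wedge_2\simeq\id$. If $g\simeq|\alpha|$ for some $\alpha\in\Aut(\T)$, then $\alpha$ is inner by Theorem~\ref{B}. Hence $g\simeq\id$, a contradiction.
\end{proof}

\end{document}
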